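\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\wid}{\operatorname{wd}}

\begin{document}

\title{Lagrangian spheres in products and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\pi_2(Y)=0$ and $\CP^r\times Y$ contains a Lagrangian sphere, then $\dim_\C Y$ is known to be an odd multiple of $r+1$. Biran asked whether any multiple other than $r+1$ occurs. We prove that none does. The answer changes for non-trivial bundles: we construct a Lagrangian $S^{4j-1}$ in the $\CP^1$-bundle $\Fl(1,2;2j+1)$ for every $j$. We then show that these manifolds and the manifolds $\Fl(1,m-1;m)$ are the only monotone flag manifolds with $b_2\geq 2$ containing a Lagrangian homology sphere, for every simple group of type $A$ or of rank at least six.
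\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The map $z\mapsto([z],\bar z)$ embeds the unit sphere $S^{2r+1}$ in $\CP^r\times\C^{r+1}$ as a Lagrangian submanifold, as observed by Audin, Lalonde and Polterovich \cite{ALP}. By Darboux's theorem, $\CP^r\times Y$ therefore contains a Lagrangian sphere whenever $\dim_\C Y=r+1$ and the form on $Y$ is scaled up sufficiently.

Lagrangian spheres arise as vanishing cycles, so their absence restricts the degenerations of a projective manifold. Seidel \cite{Se} excluded them from $\CP^n$ for $n\geq2$. Building on work with Cieliebak \cite{BCi}, Biran \cite[Theorem J]{Bi1}, \cite{Bi2} proved that if $Y$ is closed with $\pi_2(Y)=0$, a Lagrangian sphere in $\CP^r\times Y$ forces
\begin{equation}\label{eq:congruence}
\dim_\C Y\equiv r+1 \pmod{2r+2}.
\end{equation}
He noted in \cite{Bi1} that no example was known with $\dim_\C Y\neq r+1$, and asked in \cite{Bi2} whether one exists. The congruence says that the Floer differential of the sphere is allowed to be non-zero for degree reasons. When it is non-zero, Floer cohomology over a Laurent ring vanishes and gives no further information.

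In the first part of this paper we answer Biran's question. We use the quantum module structure of Biran and Cornea \cite{BC1,BC2,BC3} over their \emph{positive} coefficient ring, in which the quantum parameters are not inverted. Over this ring the Floer cohomology of a sphere never vanishes, and the relations of quantum cohomology below the middle degree must have a solution in the coefficient ring. For an earlier application of the module structure to spheres, see Biran and Membrez \cite{BM}.

In the second part we turn to flag manifolds. The Gelfand-Cetlin system on $\Fl(1,2;3)$ has a Lagrangian $S^3$ as a fiber, whose Floer cohomology was computed by Nohara and Ueda \cite{NU}. The description of all fibers by Cho, Kim and Oh \cite{CKO} gives a Lagrangian sphere in each $\Fl(1,m-1;m)$. Gorodski and Podest\`a \cite{GP} classified Lagrangian homology spheres in irreducible flag manifolds under the additional hypothesis of tightness. We construct a further family by moving the $S^3$-fiber over a quaternionic projective space, and we determine which monotone flag manifolds contain a sphere with no hypothesis on the embedding.

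Throughout, a \emph{homology sphere} is a closed manifold with the integral homology of a sphere, and $n$ is half the real dimension of the ambient manifold. A class in $H^{2d}$ is said to have \emph{degree} $d$ and \emph{real degree} $2d$.

\part{Products with a projective space}

\section{Introduction to Part 1}

A Lagrangian $L\subset X$ is \emph{monotone} if area and Maslov index are positively proportional on $\pi_2(X,L)$. Our first result is the following.

\begin{thmx}\label{thmA}
Let $Y$ be a closed connected symplectic manifold of real dimension $2l>0$, let $r\geq1$, and equip $X=\CP^r\times Y$ with the product form.
\begin{enumerate}
\item If $X$ contains a monotone Lagrangian homology sphere, then $l\leq r+1$.
\item Suppose that $\omega_Y$ and $c_1(Y)$ vanish on $\pi_2(Y)$. If $X$ contains a Lagrangian sphere, then $l=r+1$.
\end{enumerate}
\end{thmx}

Statement (2) answers Biran's question, and it is sharp by \cite{ALP}. Statement (1) applies to every Lagrangian homology sphere in $\CP^r\times\C^l$, after embedding a large ball in a torus.

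Section~\ref{sec:floer} attaches a ring homomorphism to a homology sphere and derives Theorem~\ref{thmA} from it. It also states two refinements needed in Part 2, whose proofs are deferred to Section~\ref{sec:discs}.

\section{Lagrangian Floer theory on homology spheres}\label{sec:floer}

In this section $X$ is a closed connected symplectic manifold and $L\subset X$ is a Lagrangian homology sphere. Even dimensions will require only topology.

\begin{lemma}\label{lem:even}
Suppose that $n$ is even, and let $\ell\in H^n(X;\Q)$ be dual to $L$. Then $\ell^2\neq0$, and $a\cup\ell=0$ for every $a$ of real degree strictly between $0$ and $n$. In particular, $H^*(X;\Q)$ is not generated in real degrees less than $n$.
\end{lemma}

\begin{proof}
The normal bundle of $L$ is $T^*L$, so $\int_X\ell^2=\pm\chi(L)=\pm2$. The class $a\cup\ell$ is the push-forward of $a|_L=0$. If $\ell$ were a sum of products of such classes $a$, we would have $\ell^2=0$.
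\end{proof}

\subsection{The pearl complex}

From now on assume that $L$ is monotone and
\[
n=2k+1\geq3 .
\]
Then $L$ is orientable and spin, $H_2(X,L;\Z)=H_2(X;\Z)$, and the Maslov index equals $2c_1$. Let $\Gamma\subset H_2(X;\Z)$ be the image of $\pi_2(X,L)$. For $\F=\Q$ or $\F_2$, set
\[
\Lambda=\F\cdot1\ \oplus\bigoplus_{A\in\Gamma,\ c_1(A)>0}\F\cdot q^A\ \subset\ \F[\Gamma],
\qquad \deg q^A=c_1(A).
\]
We write $\Lambda_d$ for its part of degree $d$, and $QH(X)$ for $H^{\mathrm{even}}(X;\F)\otimes\Lambda$ with the quantum product $*$. We use the following theorem in cohomological notation. The complex goes back to Oh \cite{Oh}.

\begin{theorem}[{\cite{BC1,BC2}; see \cite[Appendix A]{BC3} for orientations}]\label{thm:BC}
Let $f$ be a Morse function on $L$ with a single minimum $e$, and choose a generic metric and almost complex structure. The graded $\Lambda$-module $C=CM^*(f)\otimes\Lambda$ has a $\Lambda$-linear differential $d$ of real degree one, with $de=0$, which equals the Morse differential modulo $\Lambda_{>0}$. Moreover, $H(C)$ is a unital graded module over the $\Lambda$-algebra $QH(X)$.
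\end{theorem}

We denote the action by $\circledast$. Every non-classical term of $d$ lowers the Morse index, so the homological perturbation lemma applies. As in the construction of minimal models in \cite{BC2}, it gives a $\Lambda$-linear homotopy equivalence
\begin{equation}\label{eq:minimal}
\pi\colon C\longrightarrow\Lambda e\oplus\Lambda p,\qquad \pi(e)=e,\qquad dp=\kappa e,\qquad \kappa\in\Lambda_{k+1}.
\end{equation}
Here $p$ generates $H^n(L)$, and modulo $\Lambda_{>0}$ the map $\pi$ sends a Morse cocycle to its class.

\begin{proposition}\label{prop:theta}
There is a homomorphism of graded $\Lambda$-algebras
\[
\theta\colon QH(X)\longrightarrow\Lambda/(\kappa),
\]
and $\Lambda/(\kappa)$ coincides with $\Lambda$ in degrees at most $k$.
\end{proposition}

\begin{proof}
By \eqref{eq:minimal}, the even part of $H(C)$ is $(\Lambda/(\kappa))\,e$. Define $\theta$ by $a\circledast[e]=\theta(a)[e]$. The module axioms make it a homomorphism. Since $\Lambda$ has no elements of negative degree, the ideal $(\kappa)$ starts in degree $k+1$.
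\end{proof}

In particular, $\theta$ restricts to a map $H^{\leq 2k}(X)\to\Lambda$ on classes of even real degree. We denote its $\Lambda$-linear extension by $\theta_0$. The next lemma is the usual formula for the action of a divisor; compare \cite{Au}.

\begin{lemma}\label{lem:divisor}
There are $w_\gamma\in\F$, almost all zero, such that
\[
\theta(D)=\sum_{c_1(\gamma)=1}w_\gamma\,D(\gamma)\,q^\gamma
\qquad\text{for all } D\in H^2(X;\F).
\]
\end{lemma}

A relation of degree $k+2$ holds under $\theta$ only up to a multiple of $\kappa$. The following proposition restricts that multiple.

\begin{proposition}\label{prop:refined}
Let $\F=\F_2$, and suppose that $X$ has a Morse function with only even indices. Let $D\in H^2(X;\F_2)$, and let $b\in QH(X)$ have degree $k+1$ and involve no $q^\gamma$ with $c_1(\gamma)=1$. Suppose that $D*b\in H^{\leq2k}(X)\otimes\Lambda$. Then for every lift $\tilde b\in\Lambda_{k+1}$ of $\theta(b)$,
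\[
\theta_0(D*b)+\theta(D)\,\tilde b=\kappa\,\Omega,
\]
where $\Omega\in\Lambda_1$ involves only those $q^\gamma$ with $D(\gamma)\neq0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thmA}}

Let $x\in H^2(X)$ be the hyperplane class of $\CP^r$, and let $A$ be the class of a line.

If $n=2$, then $r=l=1$ and (1) is trivial. Under the hypothesis of (2), every spherical class is then a multiple of $A$. It has square zero, so it is not the class of a Lagrangian sphere.

If $n\geq4$ is even, Lemma~\ref{lem:even} gives $x\cup\ell=0$. By the K\"unneth formula $\ell$ is divisible by $x^r$, so $\ell^2=0$, a contradiction.

We may thus assume that $n=2k+1\geq3$. In case (2) we have $\pi_2(X,L)=\pi_2(X)$, so $L$ is monotone there too. Take $\F=\Q$. The quantum K\"unneth formula \cite[Chapter 11]{MS} gives
\begin{equation}\label{eq:line}
x^{*(r+1)}=q^A .
\end{equation}

(1) If $l>r+1$, then $r+1\leq k$, because $n=r+l$ is odd. By Proposition~\ref{prop:theta}, the identity $\theta(x)^{r+1}=q^A$ holds in $\Lambda$ itself. Apply the homomorphism $\Lambda\to\Q[t^{\pm1}]$ given by $q^B\mapsto t^{x(B)}$. It shows that $t$ is an $(r+1)$-st power, which is false.

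(2) All degrees in $\Lambda$ are now multiples of $r+1\geq 2$. Hence $\theta(x)=0$, and \eqref{eq:line} gives $q^A\in(\kappa)$. So $\kappa\neq0$, and its degree $k+1$ is a positive multiple of $r+1$ not exceeding $r+1$. Therefore $k=r$ and $l=r+1$. \qed

\part{Lagrangian spheres in flag manifolds}

\section{Introduction to Part 2}

We write $\Fl(n_1,\dots,n_{s-1};m)$ for the manifold of flags $V_1\subset\dots\subset V_{s-1}\subset\C^m$ with $\dim V_i=n_i$. Taking annihilators identifies $\Fl(m-2,m-1;m)$ with $\Fl(1,2;m)$.

\begin{thmx}\label{thmB}
For every $j\geq1$ and every Kirillov-Kostant-Souriau form, $\Fl(1,2;2j+1)$ contains a Lagrangian sphere $S^{4j-1}$.
\end{thmx}

Here, and below, a Kirillov-Kostant-Souriau form means an invariant K\"ahler form. The manifold $\Fl(1,2;2j+1)$ is a $\CP^1$-bundle over $\mathrm{Gr}(2,2j+1)$, which has complex dimension $4j-2$. Thus for $r=1$ every dimension allowed by \eqref{eq:congruence} occurs for a non-trivial bundle.

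The \emph{monotone form} on a flag manifold $G/P$ is the invariant K\"ahler form in the class $c_1$.

\begin{thmx}\label{thmC}
Let $G$ be a simple complex Lie group of type $A$, or of rank at least six. Let $X=G/P$ satisfy $b_2(X)\geq2$ and carry the monotone form. The following are equivalent.
\begin{enumerate}
\item $X$ contains a Lagrangian homology sphere.
\item $X$ contains a Lagrangian sphere.
\item $X$ is isomorphic to $\Fl(1,m-1;m)$ with $m\geq3$, or to $\Fl(1,2;m)$ with $m\geq3$ odd.
\end{enumerate}
\end{thmx}

For groups of rank at most five outside type $A$, our argument leaves finitely many manifolds undecided; see Remark~\ref{rem:lowrank}. We prove no obstruction for non-monotone forms.

Section~\ref{sec:construction} constructs the spheres, which proves Theorem~\ref{thmB} and the implication (3)$\Rightarrow$(2). The implication (1)$\Rightarrow$(3) is proved in Section~\ref{sec:typeA} for type $A$ and in Section~\ref{sec:other} for the other types. In those two sections $n\geq3$, every Lagrangian homology sphere is monotone, and $\Gamma=H_2(X;\Z)$.

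\section{Construction of Lagrangian spheres}\label{sec:construction}

In this section a flag manifold is the set $\mathcal O_\lambda$ of Hermitian $m\times m$ matrices with spectrum $\lambda$, with the form
\[
\omega_x([\xi,x],[\eta,x])=\operatorname{tr}(ix[\xi,\eta]),\qquad \xi,\eta\in\mathfrak u(m).
\]
Let $x'$ be the upper left $(m-1)\times(m-1)$ block of $x$. As in \cite[Section 6]{CKO}, we use that
\begin{equation}\label{eq:restrict}
\omega_x([\xi,x],[\eta,x])=\operatorname{tr}(ix'[\xi,\eta])\qquad\text{for }\xi,\eta\in\mathfrak u(m-1).
\end{equation}
Adding a constant to $\lambda$ does not change the symplectic manifold. Both families below have $n=2m-3$.

First consider $\Fl(1,m-1;m)$, with $\lambda=(\lambda_1,0,\dots,0,\lambda_m)$ and $\lambda_1>0>\lambda_m$. The matrices
\[
\begin{pmatrix}0&z\\ z^*&\lambda_1+\lambda_m\end{pmatrix},\qquad z\in\C^{m-1},\quad |z|^2=-\lambda_1\lambda_m,
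\]
form a $U(m-1)$-orbit diffeomorphic to $S^{2m-3}$. It is Lagrangian by \eqref{eq:restrict}. This is one of the Gelfand-Cetlin fibers described in \cite{CKO}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $m=2j+1$ and $\lambda=(\lambda_1,\lambda_2,0,\dots,0)$ with $\lambda_1>\lambda_2>0$. Let $J$ be the standard quaternionic structure on $\C^{2j}$. It is antiunitary with $J^2=-1$, and its centralizer in $U(2j)$ is $Sp(j)$. For a unit vector $z$, let $\Pi_z$ be the orthogonal projection onto the span of the orthonormal vectors $z$ and $Jz$. Set
\[
x(z)=\begin{pmatrix}\lambda_2\Pi_z&\rho z\\ \rho z^*&\lambda_1-\lambda_2\end{pmatrix},
\qquad \rho=\sqrt{\lambda_2(\lambda_1-\lambda_2)}.
\]
The vector $Jz$ is an eigenvector with eigenvalue $\lambda_2$. On the span of $z$ and the last basis vector, $x(z)$ has trace $\lambda_1$ and determinant zero. It vanishes on the orthogonal complement of these three vectors. Hence $x(z)\in\mathcal O_\lambda$.

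The last column recovers $z$, so $z\mapsto x(z)$ embeds $S^{4j-1}$. The map is $Sp(j)$-equivariant, and its image is a single orbit. Let $\xi,\eta\in\mathfrak{sp}(j)$. The operator $\Pi_z[\xi,\eta]$ commutes with $J$, so its trace is real. It is the product of a Hermitian and a skew-Hermitian operator, so its trace is imaginary. The trace is therefore zero, and the orbit is Lagrangian by \eqref{eq:restrict}.
\end{proof}

\begin{remark}
The map $z\mapsto\Pi_z$ is the Hopf fibration $S^{4j-1}\to\mathbb HP^{j-1}$. Each of its fibers is the Gelfand-Cetlin $S^3$ in a copy of $\Fl(1,2;3)$.
\end{remark}

\section{Classification in type $A$}\label{sec:typeA}

In this section $X=\Fl(n_1,\dots,n_{s-1};m)$ with $s\geq3$, and $L\subset X$ is a Lagrangian homology sphere. Put $V_0=0$ and $V_s=\C^m$. The bundles $E_i=V_i/V_{i-1}$ have ranks $m_i$, which we call the \emph{blocks}. Let $x_i=c_1(E_i)$.

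\subsection{Quantum cohomology}

The classes $\beta_1,\dots,\beta_{s-1}$ of the Schubert lines form a basis of $H_2(X;\Z)$. The monomial $q_i=q^{\beta_i}$ has degree $N_i=m_i+m_{i+1}$. Define polynomials in a variable $u$ by
\[
P_i=\sum_{j=0}^{m_i}c_j(E_i)u^{m_i-j},\qquad K_0=1,\quad K_1=P_1,\quad K_i=P_iK_{i-1}\pm q_{i-1}K_{i-2}.
\]

\begin{theorem}[\cite{AS,Ki,CF}]\label{thm:presentation}
For suitable signs, the small quantum cohomology ring of $X$ is generated over $\Z[q_1,\dots,q_{s-1}]$ by the classes $c_j(E_i)$, subject to $K_s=u^m$.
\end{theorem}

The signs will play no role. We have $n=\sum_{i<j}m_im_j\geq2m-3>2\max_i m_i$. By Lemma~\ref{lem:even}, $n=2k+1$ is odd.

All generators have degree at most $k$, so $\theta$ assigns to them elements of $\Lambda$. We write $\hat\theta$ for the resulting homomorphism from the polynomial ring on the $c_j(E_i)$ and $q_i$ to $\Lambda$. By Proposition~\ref{prop:theta},
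\begin{equation}\label{eq:truncated}
\hat\theta \text{ kills the coefficient of $u^{m-d}$ in $K_s$ for } 1\leq d\leq\min(k,m).
\end{equation}

The blocks $\{1,1,m-2\}$ give $k=m-2$. Any other three blocks give $n\geq3m-7$, and four or more blocks give $n\geq3m-6$. Inspecting the cases $m\leq6$ with $n$ odd, we find three possibilities:
\begin{enumerate}
\item[(i)] $k\geq m$;
\item[(ii)] $k=m-1$, and the blocks are $\{1,1,1,2\}$ or $\{1,2,3\}$;
\item[(iii)] $k=m-2$, and the blocks are $\{1,1,m-2\}$.
\end{enumerate}

\subsection{Cases (i) and (ii)}

Here we take $\F=\Q$.

\begin{lemma}\label{lem:polynomial}
In cases \textup{(i)} and \textup{(ii)}, $\hat\theta$ takes values in $\Q[q_1,\dots,q_{s-1}]$.
\end{lemma}

\begin{proof}
Let $\Delta\subset H_2(X;\R)$ be the convex hull of the points $\beta_i/N_i$ and of the points $A/j$ for which $q^A$ occurs in some $\hat\theta(c_j(E_i))$. It lies in the hyperplane $c_1=1$. It suffices to show that each vertex of $\Delta$ is one of the $\beta_i/N_i$.

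Suppose that $\gamma$ is another vertex. An element of degree $d$ in the image of $\hat\theta$ has all its exponents in $d\Delta$. Taking the coefficient of $q^{d\gamma}$ in degree $d$ is therefore a ring homomorphism from this image to $\Q$, and it kills every $q_i$. It sends the $P_i$ to monic polynomials $\bar P_i\in\Q[u]$, not all of which are powers of $u$. By \eqref{eq:truncated},
\[
\bar P_1\cdots\bar P_s=u^m-c
\]
with $c\in\Q$, and $c=0$ in case (i). Since $c$ cannot be zero, we are in case (ii).

The polynomial $u^5-c$ does not have three rational linear factors, so the blocks are $\{1,2,3\}$. The linear factor is $u-t$ with $t\neq0$, and the quadratic factor is $u^2\pm tu+t^2$. As $t\neq 0$, the class $\gamma$ is integral, and it is primitive because $c_1(\gamma)=1$. By Lemma~\ref{lem:divisor}, the numbers $x_i(\gamma)$ are proportional to the subleading coefficients of the $\bar P_i$. Listed by increasing block size, they are thus $\pm(1,-1,0)$ or $\pm(1,1,-2)$.

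We have $c_1(X)=\sum_i\nu_ix_i$ with $\nu_{i+1}-\nu_i=N_i\geq3$. So $c_1(\gamma)=1$ requires the second possibility, with the block of size three in the middle. Up to duality, $(m_1,m_2,m_3)=(1,3,2)$.

In this remaining case write $\hat\theta(P_3)=u^2+au+b$. By \eqref{eq:truncated}, the image of
\[
K_3=(P_1P_2\pm q_1)P_3\pm q_2P_1
\]
is $u^6$ plus a constant. Reduce modulo $u^2+au+b$ and compare the coefficients of $u$. This gives
\[
a\,(a^2-b)\,(a^2-3b)=\pm q_2 .
\]
Each factor is a unit of $\Q[H_2(X;\Z)]$, hence a non-zero multiple of a monomial. The identity $3(a^2-b)-(a^2-3b)=2a^2$ shows that the last two factors are proportional to $a^2$. So $q_2$ is proportional to $a^5$, which contradicts the primitivity of $\beta_2$.
\end{proof}

Now choose $i$ such that $m_i$ or $m_{i+1}$ is a largest block, and set $q_j=0$ for $j\neq i$. Every generator has degree less than $N_i$, so its image vanishes. Thus $K_s$ is sent to $u^m\pm q_iu^{m-N_i}$. Since $N_i\leq m-1\leq k$, this contradicts \eqref{eq:truncated}. Hence cases (i) and (ii) do not occur.

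\subsection{Case (iii)}

Here $X$ is $\Fl(1,m-1;m)$ or $\Fl(1,2;m)$. The following proposition finishes the proof of Theorem~\ref{thmC} in type $A$.

\begin{proposition}
For even $m\geq4$, the monotone manifold $\Fl(1,2;m)$ contains no Lagrangian homology sphere.
\end{proposition}

\begin{proof}
Take $\F=\F_2$. We have $k=m-2$, $N_1=2$ and $N_2=m-1$. For $\gamma=i\beta_1+j\beta_2$ we have $x_1(\gamma)\equiv i$ and $x_2(\gamma)\equiv i+j$ modulo two. If $c_1(\gamma)=1$, then $j$ is odd, so
\begin{equation}\label{eq:parity}
\text{exactly one of $x_1(\gamma)$ and $x_2(\gamma)$ is odd.}
\end{equation}
Put $g=c_{m-2}(E_3)$ and
\[
a_1=\theta(x_1),\qquad a_2=\theta(x_2),\qquad w=a_1+a_2,\qquad \sigma=a_1a_2+q_1 .
\]
By Lemma~\ref{lem:divisor} and \eqref{eq:parity}, $a_1$ and $a_2$ have no monomial in common. So every monomial of $a_1$ occurs in $w$.

\smallskip\noindent\textbf{Step 1. The relation of degree $m$.}
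The constant term of $K_3$ gives
\[
x_1*x_2*g=q_1g+q_2x_1 .
\]
Apply Proposition~\ref{prop:refined} to $D=x_1$ and $b=x_2*g$, with the lift $a_2\theta(g)$. Its hypotheses hold, because $b$ involves only monomials in $q_1$ and $q_2$. Apply it again with the indices exchanged. We obtain
\[
\sigma\,\theta(g)+q_2a_1=\kappa\Omega_1=\kappa\Omega_2 ,
\]
where $x_i$ is odd on every exponent of $\Omega_i$. By \eqref{eq:parity}, $\Omega_1$ and $\Omega_2$ have no monomial in common. Since $\Lambda$ is a domain, either $\kappa=0$ or $\Omega_1=\Omega_2=0$. In both cases
\begin{equation}\label{eq:key}
\sigma\,\theta(g)=q_2a_1 .
\end{equation}

\smallskip\noindent\textbf{Step 2. The element $\sigma$ is a monomial.}
By \eqref{eq:key}, we have $q_1=\sigma\,(1+q_2^{-1}\theta(g)a_2)$ in $\F_2[H_2(X;\Z)]$. So $\sigma$ is a unit of this ring, hence a monomial. Its exponent is $\beta_1$ or an exponent of $a_1a_2$, and $x_1$ is odd on all of these. In particular, the exponent does not lie in $2H_2(X;\Z)$.

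\smallskip\noindent\textbf{Step 3. Comparison of widths.}
By \eqref{eq:truncated}, $\theta(g)=g_{m-2}$, where $g_0=1$, $g_1=w$ and $g_j=wg_{j-1}+\sigma g_{j-2}$. As $m$ is even, $g_{m-2}$ is a binary form of degree $(m-2)/2\geq1$ in $w^2$ and $\sigma$, whose two extreme coefficients equal one. Over $\overline{\F}_2$ it factors as
\[
\theta(g)=\prod_i(w^2+\zeta_i\sigma),\qquad \zeta_i\neq0 .
\]
The exponents of $w^2$ lie in $2H_2(X;\Z)$, so by Step 2 there is no cancellation inside a factor. Hence $\theta(g)\neq0$. Then $a_1\neq0$ by \eqref{eq:key}, and so $w\neq0$.

The exponents of a non-zero homogeneous element lie on a line in $H_2(X;\R)\cong\R^2$. Let $\wid$ be the length of their convex hull; it is additive under products. Each factor $w^2+\zeta_i\sigma$ has positive width, at least $2\wid(w)$. Therefore
\[
\wid(\theta(g))>\wid(w)\geq\wid(a_1).
\]
But \eqref{eq:key} and Step 2 give $\wid(\theta(g))=\wid(a_1)$, a contradiction.
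\end{proof}

\section{Flag manifolds of other types}\label{sec:other}

In this section $G$ is simple of type $B$, $C$, $D$ or $E$, of rank $m\geq6$ and with Coxeter number $h$. A node of its Dynkin diagram is \emph{marked} if it does not belong to the Levi subgroup of $P$. At least two nodes are marked. We follow Bourbaki's numbering.

By Borel's theorem, $H^*(X;\Q)$ is generated by the basic invariants of the Weyl group of the Levi subgroup, with the basic invariants of the Weyl group of $G$ as relations. By \cite{ST}, the small quantum cohomology over $\Q[q]=\Q[q_\alpha:\alpha\text{ marked}]$ has the same generators, and relations deforming these. In particular, all relations have degree at most $h$.

\begin{lemma}\label{lem:generators}
All generators have degree less than $n/2$.
\end{lemma}

\begin{proof}
Grade the nilradical of $P$ by the coefficients of the marked roots. Two marked roots and the sum along the path joining them lie in three different graded pieces. So $n\geq3$, which settles the generators of degree one.

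Any other generator has degree at most the Coxeter number $h'$ of a simple factor $G'$ of the Levi subgroup. For each marked node, sum the simple roots along the path from that node up to, but not including, the diagram of $G'$. The result is a root that is not orthogonal to the roots of $G'$, and different marked nodes give different graded pieces. So at least two pieces are non-trivial $G'$-modules. Each has dimension at least $h'$, whence $n\geq2h'+1$.
\end{proof}

\begin{lemma}\label{lem:dimension}
If $n=2k+1$ is odd, then $k\geq h$.
\end{lemma}

\begin{proof}
It suffices to show that $n\geq2h$ or $n$ is even. The Levi subgroup has semisimple rank at most $m-2$. Let $R$ be its number of positive roots.

In types $B$ and $C$ we have $n=m^2-R$ and $h=2m$. If the marked nodes are $1$ and $2$, then $n=4m-4$. Otherwise $R\leq j^2+\binom{m-1-j}{2}$ for some $0\leq j\leq m-3$. This bound is convex in $j$, and it is at most $m^2-4m$ at both ends.

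In type $D$ we have $n=m(m-1)-R$ and $h=2m-2$. If the marked nodes are $1$ and $2$, then $n=4m-6$. Otherwise $R\leq j(j-1)+\binom{m-1-j}{2}\leq(m-1)(m-4)$ in the same way.

For $E_6$, $E_7$, $E_8$ we have $R\leq12$, $20$, $36$. So $n\geq24$, $43$, $84$, while $2h=24$, $36$, $60$.
\end{proof}

Unmarking a node $\alpha$ defines a fibration $X\to X_\alpha$. Its fiber $F_\alpha$ is determined by the component containing $\alpha$ of the diagram with the other marked nodes deleted.

\begin{lemma}\label{lem:fiber}
For some marked node $\alpha$, there is no homomorphism of graded $\Q[q_\alpha]$-algebras from the small quantum cohomology of $F_\alpha$ to $\Q[q_\alpha]$.
\end{lemma}

\begin{proof}
We first choose $\alpha$ so that $F_\alpha$ is a Grassmannian, a quadric $Q^8$ or $Q^{12}$, or $E_6/P_1$.

In types $B$ and $C$, the first marked node gives a Grassmannian. In types $D$ and $E$ the diagram has three legs, and we count the branch node as lying on each. If one leg carries two marked nodes, its outermost marked node gives a Grassmannian. If a leaf adjacent to the branch node is marked, any other marked node gives a Grassmannian.

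What remains is type $E$ with marked nodes $\{3,j\}$ or $\{1,j\}$, where $j\geq5$. For $\{3,j\}$, the node $j$ gives a Grassmannian. For $\{1,j\}$ with $j=5,6,7$, the node $1$ gives $\CP^4$, $Q^8$, $E_6/P_1$ respectively. For $\{1,8\}$, the node $8$ gives $Q^{12}$.

For each of these fibers, $\deg q_\alpha$ equals the Coxeter number of its diagram. All generators and all but one of the Borel relations have smaller degree. The remaining relation $f=0$ deforms to $f=c\,q_\alpha$ with $c\in\Q$. If $c$ were zero, the hyperplane class would be nilpotent in quantum cohomology. This is impossible, since a quantum product of Schubert classes is non-zero and has non-negative coefficients \cite{FW}. A graded homomorphism to $\Q[q_\alpha]$ would kill all generators, hence $f$, hence $q_\alpha$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmC}]
Suppose that $X$ contains a Lagrangian homology sphere. By Lemmas~\ref{lem:even} and~\ref{lem:generators}, $n=2k+1$ is odd and the generators have degree at most $k$. By Lemma~\ref{lem:dimension}, so do the relations. Proposition~\ref{prop:theta} therefore gives a graded $\Q[q]$-algebra homomorphism
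\[
\hat\theta\colon\bigl(H^*(X;\Q)\otimes\Q[q],\,*\bigr)\longrightarrow\Lambda\subset\Q[q^{\pm1}].
\]
Its source is finite over $\Q[q]$, and $\Q[q]$ is integrally closed. So its image lies in $\Q[q]$.

Choose $\alpha$ as in Lemma~\ref{lem:fiber}, and set all other quantum parameters to zero. The curves that are still counted lie in fibers of $X\to X_\alpha$, and their moduli spaces fiber over $X_\alpha$ with fibers the moduli spaces of $F_\alpha$. By the projection formula, quantum multiplication by a class from $X_\alpha$ is now the cup product, and restriction to $F_\alpha$ is a homomorphism of quantum rings. By the Leray-Hirsch theorem this restriction is surjective, with kernel generated by $H^{>0}(X_\alpha)$. These classes are nilpotent, so $\hat\theta$ kills them. Thus $\hat\theta$ descends to the quantum cohomology of $F_\alpha$, contradicting Lemma~\ref{lem:fiber}.
\end{proof}

\begin{remark}\label{rem:lowrank}
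The rank hypothesis enters through Lemma~\ref{lem:dimension}, which fails in small rank. For example, $D_4$ with the nodes $1,3,4$ marked has $n=11$ and $h=6$. We do not decide such cases.
\end{remark}

\section{Calculation with discs of Maslov index two}\label{sec:discs}

It remains to prove Lemma~\ref{lem:divisor} and Proposition~\ref{prop:refined}. We use the chain-level description of the module structure from \cite[Section 5.3]{BC1}, where the necessary transversality and gluing are established.

A class on $X$ is represented by a Morse cocycle $a$, and hence by a cycle $W_a$ made of invariant manifolds of a gradient flow. The codimension of $W_a$ is the real degree of $a$. For a critical point $y$ of $f$, the cochain $a\circledast y$ counts pearly trajectories starting at $y$ in which one disc, possibly constant, has its center on $W_a$.

Since $H^2(X,L)\to H^2(X)$ is an isomorphism, a class $D\in H^2(X)$ has a representative $a$ with
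\begin{equation}\label{eq:disjoint}
\overline{W_a}\cap L=\emptyset .
\end{equation}
Indeed, it suffices to use a Morse function for which the boundary of a tubular neighborhood of $L$ is a level set, with the flow pointing out of the neighborhood. A disc or sphere in a class $\gamma$ then has intersection number $D(\gamma)$ with $W_a$.

\begin{proof}[Proof of Lemma~\ref{lem:divisor}]
By \eqref{eq:disjoint}, the marked disc in a trajectory counted by $a\circledast e$ is non-constant. The cochain $a\circledast e$ has real degree two. So this disc has Maslov index two, it is the only disc, and the trajectory ends at $e$. We are thus counting discs in classes $\gamma$ with $c_1(\gamma)=1$, with a boundary point at $e$ and an interior point on $W_a$. Up to a sign independent of $D$, the result is $D(\gamma)$ times the signed number of such discs through $e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refined}]
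Represent $D$ by $a$ as in \eqref{eq:disjoint}. For $b$ and for the product, use generic Morse functions with only even indices, so that cochains and classes agree. Associativity of the action comes from an identity
\begin{equation}\label{eq:homotopy}
(a*b)\circledast e+a\circledast(b\circledast e)=d\eta ,
\end{equation}
where $\eta\in C^{n+2}$ counts isolated pearly trajectories from $e$ of three types:
\begin{enumerate}
\item[(I)] a possibly constant sphere meets $W_a$ and $W_b$, and is joined by a finite gradient segment in $X$ to the center of one disc;
\item[(II)] two different discs have their centers on $W_b$ and $W_a$;
\item[(III)] one disc has two interior points on $W_b$ and $W_a$, lying in this order on the geodesic from its entry point to its exit point.
\end{enumerate}

\smallskip\noindent\textbf{Step 1. Reduction to a count.}
The cocycle $b\circledast e$ has real degree $n+1$, so it lies in the subcomplex $\Lambda_{>0}C$. The equivalence \eqref{eq:minimal} restricts to this subcomplex. Hence
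\[
b\circledast e=\tilde b\,e+d\xi,\qquad \xi\in\Lambda_{>0}C,
\]
for some lift $\tilde b$ of $\theta(b)$. Applying $\pi$ to \eqref{eq:homotopy} gives
\[
\theta_0(D*b)+\theta(D)\,\tilde b=\kappa\,\Omega,\qquad \Omega\,p=\pi(\eta+a\circledast\xi),\qquad \Omega\in\Lambda_1 .
\]
Changing the lift by $\kappa$ changes $\Omega$ by $\theta(D)$. By Lemma~\ref{lem:divisor}, it is therefore enough to treat this lift.

By \eqref{eq:disjoint}, the operator $a\circledast$ maps $C$ into $\Lambda_{>0}C$. So $a\circledast\xi$ lies in $\Lambda_{\geq2}C$ and does not contribute to $\Omega$. The terms of $b$ with coefficients in $\Lambda_{\geq2}$ do not contribute either. In computing $\Omega$ we may thus take $b\in H^{n+1}(X)$. Then $W_b$ has dimension $n-1$ and misses $L$.

Finally, $\eta\in\Lambda_{>0}C$ for degree reasons. So the coefficient of $q^\gamma$ in $\Omega$ is the number of configurations of total class $\gamma$ that end at a critical point of index $n$. Starting at $e$ and ending at such a point are open and dense conditions, so generically they impose no constraint. As $c_1(\gamma)=1$, each configuration has exactly one non-constant component.

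\smallskip\noindent\textbf{Step 2. Each type contributes a multiple of $D(\gamma)$.}
In type (II) both marked discs would be non-constant, since $W_a$ and $W_b$ miss $L$. So this type does not occur.

In type (III), the two interior points determine the entry and exit points. Forgetting the point on $W_a$ leaves one of finitely many discs in the class $\gamma$ with an interior point on $W_b$. Each such disc is counted once for every intersection with $W_a$, that is, $D(\gamma)$ times modulo two.

In type (I), suppose first that the sphere is constant. The gradient segments leaving $W_a\cap W_b$ sweep out a set of dimension $n-2$. Generically this set misses $L$, and it also misses the discs of Maslov index two, which sweep out a set of dimension $n+1$. So the sphere is the non-constant component. Forgetting its point on $W_a$ leaves one of finitely many spheres in the class $\gamma$ that meet $W_b$ and are joined to $L$ by a gradient segment. Again each is counted $D(\gamma)$ times modulo two.

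The coefficient of $q^\gamma$ in $\Omega$ therefore vanishes whenever $D(\gamma)=0$.
\end{proof}

\end{document}
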